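# A short Fourier proof that $L^p(\mathbb R)$, $1\le p\le 2$, has no unconditional Schauder frame of translates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lev and Tselishchev proved that $L^p(\mathbb R)$, $1\le p\le2$, has no unconditional Schauder frame formed by translates of a single function. We deduce their theorem from one identity for finite sums of translates and the Cauchy–Schwarz inequality. The same identity gives a stronger result that involves no coefficient functionals. For any finite set of generators, there is an explicit continuous, compactly supported function with no unconditionally convergent expansion in their translates.

## 1. Introduction

An *unconditional Schauder frame* for a Banach space $X$ is a sequence $\{(x_n,x_n^*)\}_{n\ge1}$ in $X\times X^*$ such that $x=\sum_n x_n^*(x)x_n$ for every $x\in X$, with unconditional convergence. Write $(T_\lambda g)(x)=g(x-\lambda)$.

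**Theorem 1** (Lev–Tselishchev [LT1]). *Let $1\le p\le2$. The space $L^p(\mathbb R)$ has no unconditional Schauder frame of the form $\{(T_{\lambda_n}g,g_n^*)\}$, where $g\in L^p(\mathbb R)$, $\lambda_n\in\mathbb R$ and $g_n^*\in L^p(\mathbb R)^*$.*

The points $\lambda_n$ may repeat or accumulate, and the norms of the $g_n^*$ are unrestricted.

### Previous results

Unconditional *bases* of translates were ruled out by Olson and Zalik [OZ] for $p=2$, by Odell, Sarı, Schlumprecht and Zheng [OSSZ] for $p\le4$, and by Freeman, Odell, Schlumprecht and Zsák [FOSZ] for $p>4$. The last paper also constructs unconditional Schauder frames of translates for every $2<p<\infty$, so the range in Theorem 1 is sharp. Christensen, Deng and Heil [CDH] ruled out Hilbert space frames of translates in $L^2(\mathbb R)$. Berasategui and Carando [BC] treated seminormalized functionals and the case $p=1$.

The proof in [LT1] is the only proof of the full theorem known to me, and it is the one cited in the recent papers [FLT, LT3]. It has four steps:

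1. Group the $\lambda_n$ into short intervals, and prove an $\ell^1$ bound for the coefficients in each block.
2. Show that each block defines a compact operator.
3. Use random signs and the cotype 2 inequality to obtain a mixed $(\ell^1,\ell^2)$ bound on the coefficients.
4. Combine these facts with a summability lemma for separated translates to show that restriction to an interval is a compact operator, which is false.

Yu [Y] proved the analogous theorem for the modulation spaces $M^r(\mathbb R)$, $1<r\le 2$.

### What is new

Section 2 proves Theorem 1 without any of these four steps. It never estimates the coefficients or examines the distribution of the $\lambda_n$, and it treats all $p\in[1,2]$ at once. The only tools are the uniform boundedness principle and the basic $L^1$ and $L^2$ theory of the Fourier transform.

The idea is to expand a modulated copy $e^{2\pi itx}g(x)$ of the generator itself, and then multiply the $n$th term by $e^{-2\pi it\lambda_n}$. Unconditionality then prevents $\widehat g$ from decaying at infinity.

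Section 3, which is not needed for Theorem 1, proves the stronger statement announced in the abstract.

Two ingredients are familiar. Viewing translates as weighted exponentials through the Fourier transform is standard in this subject; see, for example, [LT2]. It is also classical that translating an exponential sum changes only the phases of its coefficients. This fact is applied to unconditional frames of exponentials in [LT3, Section 5].

## 2. Proof of Theorem 1

We use complex scalars. This loses nothing, since a frame for real $L^p$ becomes one for complex $L^p$ on setting $g_n^*(u+iv)=g_n^*(u)+ig_n^*(v)$.

Suppose that $\{(T_{\lambda_n}g,g_n^*)\}$ is an unconditional Schauder frame for $L^p(\mathbb R)$. Clearly $g\ne0$. We first recall two standard facts, with their proofs.

**Unconditionality.** There is a constant $K$ such that
$$
\Big\|\sum_{n=1}^N\theta_n\,g_n^*(f)\,T_{\lambda_n}g\Big\|_p\le K\|f\|_p
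\qquad(f\in L^p,\ N\ge1,\ |\theta_n|\le1). \tag{1}
$$

Indeed, if $\sum x_n$ converges unconditionally in a Banach space, then $\sum|x^*(x_n)|<\infty$ for every continuous functional $x^*$. The finite sums $\sum_{n\le N}\theta_nx_n$ with $|\theta_n|\le1$ therefore form a weakly bounded set, which is norm bounded by the uniform boundedness principle. So the finite rank operators in (1) are pointwise bounded, and the same principle gives $K$.

**Decay of Fourier transforms.** We use the Fourier transform on $L^1+L^2$, normalized so that $\widehat{T_\lambda h}(\xi)=e^{-2\pi i\lambda\xi}\,\widehat h(\xi)$. For every $h\in L^p(\mathbb R)$ and every interval $I$ of length one,
$$
\|\widehat h\|_{L^2(I)}\le2\|h\|_p
\qquad\text{and}\qquad
\lim_{|t|\to\infty}\|\widehat h\|_{L^2(I+t)}=0. \tag{2}
$$

Indeed, assume $\|h\|_p=1$, and put $h_1=h\mathbf 1_{\{|h|>1\}}$ and $h_2=h-h_1$. Since $1\le p\le2$, both $|h_1|$ and $|h_2|^2$ are at most $|h|^p$. Hence $|\widehat h_1|\le1$, and $\widehat h_1$ vanishes at infinity by the Riemann–Lebesgue lemma. Also $\|\widehat h_2\|_2\le1$ by Plancherel's theorem. Both claims follow. This is the only place where $p\le2$ is used.

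**The argument.** Let $f\in L^p(\mathbb R)$ and $t\in\mathbb R$, and let $I$ be an interval of length one. Put $c_n=g_n^*(f)$ and
$$
S_N=\sum_{n=1}^N c_nT_{\lambda_n}g,
\qquad
H_N=\sum_{n=1}^N e^{-2\pi it\lambda_n}c_nT_{\lambda_n}g .
$$
Then, for almost every $\xi$,
$$
\widehat S_N(\xi+t)\,\widehat g(\xi)=\widehat H_N(\xi)\,\widehat g(\xi+t), \tag{3}
$$
because both sides equal $\widehat g(\xi)\,\widehat g(\xi+t)\sum_{n\le N}c_ne^{-2\pi i\lambda_n(\xi+t)}$.

By (1) and (2), $\|\widehat H_N\|_{L^2(I)}\le2K\|f\|_p$. Since $S_N\to f$ in $L^p$, (2) also gives $\widehat S_N\to\widehat f$ in $L^2(I+t)$. Integrate the modulus of (3) over $I$, apply Cauchy–Schwarz on the right, and let $N\to\infty$:
$$
\int_I|\widehat f(\xi+t)\,\widehat g(\xi)|\,d\xi\le2K\|f\|_p\,\|\widehat g\|_{L^2(I+t)}. \tag{4}
$$

Now take $f(x)=e^{2\pi itx}g(x)$. Then $\|f\|_p=\|g\|_p$ and $\widehat f(\xi+t)=\widehat g(\xi)$, so
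$$
\int_I|\widehat g|^2\le2K\|g\|_p\,\|\widehat g\|_{L^2(I+t)}
\qquad\text{for every }t\in\mathbb R .
$$
By (2), the right side tends to $0$ as $t\to\infty$. Thus $\widehat g=0$ almost everywhere on every interval $I$ of length one. Hence $g=0$, a contradiction. $\blacksquare$

## 3. A single function with no unconditional expansion

Theorem 1 concerns expansions with a fixed sequence of translates and with coefficients that depend linearly and continuously on $f$. Identity (3) lets us remove both restrictions.

Fix a real, even function $\psi\in C_c^\infty(\mathbb R^d)$ with integral $1$, and put $\varphi=\psi*\psi$. Then $\widehat\varphi\ge0$ and $\widehat\varphi(0)=1$.

**Theorem 2.** *Let $1\le p\le2$ and let $G\subset L^p(\mathbb R^d)$ be finite. There are points $t_k\in\mathbb R^d$ such that the continuous, compactly supported function*
$$
F(x)=\sum_{k=1}^\infty2^{-k}\cos(2\pi t_k\cdot x)\,\varphi(x) \tag{5}
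$$
*is not the sum of any series $\sum_nc_nT_{\lambda_n}g_n$, with $c_n\in\mathbb C$, $\lambda_n\in\mathbb R^d$ and $g_n\in G$, that converges unconditionally in $L^p(\mathbb R^d)$.*

Formulas (2) and (3) hold in $\mathbb R^d$ with the same proofs. The intervals are replaced by unit cubes, meaning translates of $Q=[-\frac12,\frac12]^d$.

**Lemma 3.** *Let $1\le p\le 2$ and $g\in L^p(\mathbb R^d)$. If $u=\sum_nc_nT_{\lambda_n}g$ converges unconditionally in $L^p(\mathbb R^d)$, then there is a constant $C$ such that*
$$
\|\widehat u\|_{L^1(J)}\le C\,\|\widehat g\|_{L^2(J)}
\qquad\text{for every unit cube }J.
$$

*Proof.* We may assume $g\neq0$. Choose a unit cube $J_0$ with $a=\int_{J_0}|\widehat g|>0$.

As shown in the proof of (1), the sums $\sum_{n\le N}\theta_nc_nT_{\lambda_n}g$ with $|\theta_n|\le1$ are bounded in $L^p$ by a constant $B$. The derivation of (4) therefore applies to the series for $u$, with $B$ in place of $K\|f\|_p$. Taking $I=J-t$ and changing variables gives
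$$
\int_J|\widehat u(\xi)|\,|\widehat g(\xi-t)|\,d\xi\le2B\,\|\widehat g\|_{L^2(J)}
\qquad(t\in\mathbb R^d).
$$
Integrate in $t$ over the cube $\{\xi-\eta:\xi\in J,\ \eta\in J_0\}$, which has volume $2^d$. For each fixed $\xi\in J$, the point $\xi-t$ runs over a set containing $J_0$. By Tonelli's theorem,
$$
a\int_J|\widehat u|\le2^{d+1}B\,\|\widehat g\|_{L^2(J)}. \qquad\blacksquare
$$

*Proof of Theorem 2.* By (2), we can choose $t_k$ so that $\|\widehat g\|_{L^2(Q+t_k)}\le4^{-k}$ for all $g\in G$. The series (5) converges uniformly and in $L^1$, and each of its terms has a nonnegative Fourier transform. Hence $\widehat F(\xi)\ge2^{-k-1}\widehat\varphi(\xi-t_k)$ for every $k$, and
$$
\|\widehat F\|_{L^1(Q+t_k)}\ge b\,2^{-k},
\qquad\text{where } b=\tfrac12\int_Q\widehat\varphi>0 .
$$

Suppose that $F$ has an expansion as in the statement. Every subseries of an unconditionally convergent series converges unconditionally. Grouping the terms by generator, we get $F=\sum_{g\in G}u_g$, where $u_g$ is the sum of an unconditionally convergent series in translates of $g$. Lemma 3, applied to each $u_g$, gives a constant $C'$ such that
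$$
\|\widehat F\|_{L^1(Q+t_k)}\le C'\,4^{-k}\qquad\text{for all }k.
$$
For large $k$ this contradicts the lower bound. $\blacksquare$

**Corollary 4.** *Let $X$ be a Banach space continuously embedded in $L^p(\mathbb R^d)$ for some $1\le p\le2$. Suppose that the functions $e^{2\pi it\cdot x}\varphi(x)$, $t\in\mathbb R^d$, form a bounded subset of $X$. Then $X$ has no unconditional Schauder frame consisting of translates of finitely many functions.*

*Proof.* Suppose that such a frame exists, and apply Theorem 2 to its generators. The series (5) converges absolutely in $X$, so $F\in X$. The frame expansion of $F$ converges unconditionally in $X$, and hence in $L^p(\mathbb R^d)$. This contradicts Theorem 2. $\blacksquare$

The corollary applies to the modulation spaces $M^r(\mathbb R^d)$, $1\le r\le2$. These spaces contain the Schwartz class and embed continuously in $L^2$, and modulations act on them isometrically [G, Chapters 11–12]. We thus recover Yu's theorem for $1<r\le2$. We also obtain the case of the Feichtinger algebra $M^1$, for which the preprint [Y] gives partial results.

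**Remark.** The method of [LT1] also shows that restriction to a bounded interval is compact on any closed *subspace* of $L^p(\mathbb R)$, $1\le p\le2$, that has an unconditional Schauder frame of translates. That supplementary result is neither used nor reproved here.
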